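\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\Sl}{\mathcal{S}}
\newcommand{\Cl}{\mathcal{C}}
\newcommand{\AD}{\mathrm{AD}}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Ax}{Ax}

\title{Slopes of Tilings in All Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
A slope of a tiling system is a direction which is the only direction of
periodicity of some valid tiling. Jeandel and Vanier characterized the sets
of slopes in dimension $2$, and conjectured that in higher dimensions they
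are the $\Sigma^0_2$ sets. This is known in dimension $3$.

We settle the remaining cases: the sets of slopes are the $\Sigma^0_2$ sets
in dimension $4$, and the $\Sigma^1_1$ sets in every dimension $d\geq5$. The
main step is to prove that the existence of an aperiodic tiling is a
$\Pi^0_1$-complete problem in dimension $3$, which answers a question of
Callard and Hellouin de Menibus.

\medskip\noindent
\emph{Keywords:} tilings, subshifts of finite type, periodicity, computability.
\end{abstract}

\section{Introduction}

A tiling system describes colorings of $\ZZ^d$ by finitely many local
constraints. From dimension $2$ on, such constraints can forbid all periods
and can simulate Turing machines \cite{Berger}. For this reason the
invariants of tiling systems tend to be described by classes from
computability theory.

One such invariant is the set of \emph{slopes}, that is, of directions
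$\theta$ for which some valid tiling is periodic along $\theta$ and along
nothing else. Jeandel and Vanier \cite{JV} proved that in dimension $2$ the
sets of slopes are the $\Sigma^0_1$ sets, and conjectured that they are the
$\Sigma^0_2$ sets for all $d\geq 3$. Moutot and Vanier \cite{MV} realized
every $\Sigma^0_2$ set in dimension $3$, and noted that their construction
extends to higher dimensions. Grandjean, Hellouin de Menibus and Vanier
\cite{GHV} proved the matching upper bound for $d=3$; see also \cite{JMV}.

A tiling of $\ZZ^d$ with a single direction of periodicity is essentially an
aperiodic tiling of $\ZZ^{d-1}$. Slopes are thus tied to the \emph{aperiodic
domino problem}: does a given system admit at least one tiling with no
period? This problem is $\Pi^0_1$-complete in dimension $2$ \cite{GHV}.
Callard and Hellouin de Menibus \cite{CH} proved that it is
$\Sigma^1_1$-complete in dimension $4$ and above. They left open dimension
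$3$, which governs the slopes of $\ZZ^4$, and conjectured that the problem is
arithmetical there. We show that it is as simple as it can be.

\begin{theorem}\label{T:ad}
If all valid tilings of a three-dimensional tiling system are periodic, then
there is a finite set of nonzero vectors containing a period of each of them.
The aperiodic domino problem in dimension $3$ is $\Pi^0_1$-complete.
\end{theorem}

This allows us to finish the characterization of slopes. The conjecture of
\cite{JV} holds in dimension $4$ and fails in all higher dimensions.

\begin{theorem}\label{T:slopes}
The sets of slopes of $d$-dimensional tiling systems are exactly the
$\Sigma^0_2$ sets of rational directions if $d=4$, and exactly the
$\Sigma^1_1$ sets of rational directions if $d\geq5$.
\end{theorem}

We obtain it as the case $k=1$ of a statement about any number of directions
of periodicity. Let $\Sl^k_\tau$ be the set of $k$-dimensional subspaces of
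$\QQ^d$ that are the span of the periods of some valid tiling of $\tau$. Put
\[
 \Cl_1=\Sigma^0_1,\qquad \Cl_2=\Cl_3=\Sigma^0_2,\qquad
 \Cl_n=\Sigma^1_1\quad(n\geq4).
\]

\begin{theorem}\label{T:main}
Let $1\leq k<d$. As $\tau$ ranges over the $d$-dimensional tiling systems,
the sets $\Sl^k_\tau$ are exactly the $\Cl_{d-k}$ sets of $k$-dimensional
subspaces of $\QQ^d$.
\end{theorem}

Section~\ref{S:def} contains the definitions and the earlier results we use.
Section~\ref{S:ad}, the core of the paper, proves Theorem~\ref{T:ad}. The two
inclusions of Theorem~\ref{T:main} are proved in Sections~\ref{S:upper}
and~\ref{S:lower}. For the second one we build a single tiling system that
simulates a whole recursively enumerable family of systems. The $\Sigma^1_1$
sets are obtained by applying it to the systems of \cite{CH}.

\section{Definitions}\label{S:def}

\subsection{Tilings}

A $d$-dimensional \emph{tiling system} $\tau=(T,F)$ consists of a finite set
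$T$ of tiles and a finite set $F$ of forbidden patterns, each a function from
a finite subset of $\ZZ^d$ to $T$. A tiling $c:\ZZ^d\to T$ is \emph{valid} if
it contains no translate of a forbidden pattern. The valid tilings form what
is also called a subshift of finite type. We always code tiles by integers,
so that tilings can be added and subtracted. A change of basis of $\ZZ^d$
turns a tiling system into another one, effectively.

\subsection{(A)periodicity}

For a function $c$ on $\ZZ^d$ and a vector $q$, let
\[
 \Delta_qc(u)=c(u+q)-c(u),\qquad \Per(c)=\{q\in\ZZ^d:\Delta_qc=0\}.
\]
A \emph{period} of $c$ is a nonzero element of the group $\Per(c)$. We say
that $c$ is \emph{periodic} if it has a period, and \emph{aperiodic}
otherwise. In the plane, $c$ is \emph{biperiodic} if it has two independent
periods. The \emph{period space} of $c$ is the span of $\Per(c)$ in $\QQ^d$.
We identify rational directions with lines of $\QQ^d$, so that the set of
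slopes of $\tau$ is $\Sl^1_\tau$.

\subsection{Computability}

Subspaces of $\QQ^d$ are coded by their reduced echelon bases. A set is
$\Sigma^0_1$ if it is recursively enumerable, $\Pi^0_1$ if its complement is,
and $\Sigma^0_2$ if it is the projection of a $\Pi^0_1$ set. It is
$\Sigma^1_1$ if it is defined by an existential quantifier over sets of
integers followed by an arithmetical formula. Hardness refers to many-one
reductions.

Let $\AD_n$ be the set of $n$-dimensional systems having an aperiodic valid
tiling. We use the following results.
\begin{itemize}
\item There is a set of Wang tiles that tiles the plane and all of whose
 tilings are aperiodic. The existence of a valid tiling for a planar system
 is $\Pi^0_1$-complete \cite{Berger}.
\item $\AD_2$ is $\Pi^0_1$ \cite{GHV}.
\item $\AD_n$ is $\Sigma^1_1$-complete for every $n\geq4$ \cite{CH}.
\item Theorem~\ref{T:main} holds for $d=2$ \cite{JV}.
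\end{itemize}
As noted in \cite{CH}, $\AD_n$ is $\Pi^0_1$-hard for $n\geq2$. Indeed, one can
superimpose a given planar system with a copy of Berger's tiles on each
coordinate plane, each layer being constant along the other axes.
Finally $\AD_1$ is decidable. One-dimensional tilings are the biinfinite
walks in a finite graph, and they are all periodic exactly when the part of
the graph they visit is a disjoint union of cycles.

\section{The aperiodic domino problem is co-recursively enumerable in
dimension three}\label{S:ad}

The idea is to examine a tiling with no short period at the places where it
has, locally, only one direction of periodicity. We show that these places
form infinite straight lines, which we call wires. We then cut and paste the
tiling so as to bring incompatible directions close together, and this
produces an aperiodic tiling.

\subsection{A nonstandard setting}

We work in a nonstandard model of arithmetic. This lets us compare many limits
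of translates at once. It also provides the $\Pi^0_1$ bound, which does not
follow formally from the first assertion of Theorem~\ref{T:ad}.

Fix a three-dimensional system $\tau=(T,F)$. Let $\Ax(\tau)$ be the following
set of first-order axioms, in the language of ordered rings with an
additional ternary function symbol $c$:
\begin{enumerate}
\item the axioms of discretely ordered commutative rings;
\item the scheme stating that every nonempty definable set of nonnegative
 elements has a least element (formulas may use parameters and $c$);
\item $c$ takes its values in $T$ and contains no forbidden pattern;
\item for each $q\in\ZZ^3\setminus\{0\}$, the sentence
 $\exists u\ c(u+q)\neq c(u)$.
\end{enumerate}
The first two items are Peano arithmetic, written for a ring and with an extra
symbol. In particular induction, Euclidean division and the coding of
sequences are available in every model \cite{Kaye}.

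\begin{proposition}\label{P:cons}
If $\Ax(\tau)$ is consistent, then $\tau$ has an aperiodic valid tiling.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{T:ad} from Proposition~\ref{P:cons}]
Consider the following statements:
(a) $\tau\in\AD_3$;
(b) for each finite $P\subset\ZZ^3\setminus\{0\}$, some valid tiling has no
period in $P$;
(c) $\Ax(\tau)$ is consistent.
Clearly (a) implies (b). Under (b), every finite part of $\Ax(\tau)$ has a
model with ring $\ZZ$, which gives (c). By the proposition the three
statements are equivalent, and the first assertion follows. The axioms can be
listed from $\tau$, so (c) can be refuted, when false, by searching for a
proof of a contradiction. Hence $\AD_3$ is $\Pi^0_1$. We have already seen
that it is $\Pi^0_1$-hard.
\end{proof}

The rest of this section proves Proposition~\ref{P:cons} by contradiction.
\emph{We assume that $\Ax(\tau)$ is consistent and that every valid tiling of
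$\ZZ^3$ is periodic.}

Take a model, and replace it by a nonprincipal ultrapower over $\NN$. The
result is \emph{saturated} in the following sense: countably many definable
sets have a common point as soon as any finitely many of them do \cite{CK}.
Let $\MM\supset\ZZ$ be its ring. A quantity is \emph{finite} if it is bounded
in absolute value by an element of $\NN$, and \emph{infinite} otherwise. We
use the following vocabulary.
\begin{itemize}
\item A \emph{map} is a function from $\MM^d$ to a finite subset of $\ZZ$
 that is definable with parameters. A \emph{tiling of $\MM^3$} is a map to
 $T$ with no forbidden pattern.
\item Periods of maps, and subscripts of $\Delta$, always belong to $\ZZ^d$.
 By induction, a map of period $p$ is invariant under all of $\MM p$.
\item The \emph{view} of a map $f$ at $u\in\MM^d$ is the function
 $f^u:t\mapsto f(u+t)$ on $\ZZ^d$.
\item A \emph{local function} of $f$ is an integer-valued function
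 $g(u)=\Phi(f(u+t_1),\dots,f(u+t_n))$, where $n\in\NN$ and $t_i\in\ZZ^d$. It
 satisfies $\Per(f^u)\subseteq\Per(g^u)$ for all $u$.
\end{itemize}
The views of a tiling of $\MM^3$ are valid tilings of $\ZZ^3$, so they are all
periodic. We will deduce that every tiling of $\MM^3$ has a period
(Lemmas~\ref{L:coplanar} and~\ref{L:period}). For the tiling $c$, this
contradicts the last group of axioms.

\subsection{Differences and wires}

We say that $f$ is \emph{annihilated} if
$\Delta_{q_1}\cdots\Delta_{q_m}f=0$ for some $m\in\NN$ and some nonzero
vectors $q_i$. Such products are the main tool of Kari and Szabados \cite{KS}
in the study of low complexity configurations, and we borrow two remarks from
them. First, each $q_i$ may be replaced by a nonzero multiple, since
$\Delta_q$ divides $\Delta_{nq}$. Second, two factors with parallel vectors
may be \emph{merged} into one. Indeed we may pass to a common multiple $q$,
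and $\Delta_q^2g=0$ implies $\Delta_qg=0$ when $g$ is bounded.

\begin{lemma}\label{L:ann}
A map all of whose views are periodic is annihilated. So are its local
functions.
\end{lemma}

\begin{proof}
Suppose that $f$ is not annihilated. List the nonzero vectors of $\ZZ^d$ as
$q_1,q_2,\dots$ and put $f_k=\Delta_{q_k}\cdots\Delta_{q_1}f$. Given $n$,
choose $u_n$ with $f_n(u_n)\neq0$. Since $f_k=\Delta_{q_k}f_{k-1}$, we can
choose successively $u_{k-1}\in\{u_k,u_k+q_k\}$ with
$f_{k-1}(u_{k-1})\neq0$, down to $u_0$. Now $f_k(u_k)$ is a linear combination
of values of $\Delta_{q_k}f$ within distance $\sum_{i<k}|q_i|$ of $u_k$. So,
for each $k\leq n$, the map $\Delta_{q_k}f$ takes a nonzero value within
distance $2\sum_{i\leq k}|q_i|$ of $u_0$.

These distances do not depend on $n$. By saturation some point satisfies the
condition for all $k$, and the view there is aperiodic. This proves the first
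assertion. The second follows, as local functions inherit the hypothesis.
\end{proof}

\begin{lemma}\label{L:plane}
Let $s$ be a map on $\MM^2$, or a function from $\ZZ^2$ to a finite subset of
$\ZZ$. If all local functions of $s$ are annihilated, then $s$ has a period.
\end{lemma}

\begin{proof}
Let $R$ be $\MM$ or $\ZZ$, according to the case. Write
$\Delta_{q_1}\cdots\Delta_{q_m}s=0$ with $m$ minimal. By merging, the $q_i$
are pairwise nonparallel. We are done if $m\leq1$, so suppose $m\geq2$.

The function $b_1=\prod_{i\neq1}\Delta_{q_i}s$ has period $q_1$. It has no
period parallel to $q_2$, as merging would then give a shorter product. The
group $Rq_1+Rq_2$ has finitely many cosets in $R^2$, with representatives in
$\ZZ^2$. Hence for some $t_1\in\ZZ^2$ the sequence $\beta(j)=b_1(t_1+jq_2)$,
$j\in R$, has no period. Symmetrically, we obtain $b_2$ of period $q_2$ and a
sequence $\alpha(i)=b_2(t_2+iq_1)$ with no period.

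The local function $\varphi(u)=b_1(u+t_1)\,b_2(u+t_2)$ satisfies
$\varphi(iq_1+jq_2)=\alpha(i)\beta(j)$. It is annihilated, and by taking
multiples we may use vectors of $\ZZ q_1+\ZZ q_2$. Expanding the product gives
a finite relation
\[
 \sum_{a,b}\gamma_{ab}\,\alpha(i+a)\beta(j+b)=0\qquad(i,j\in R)
\]
with integer coefficients that are not all zero.

A sequence with finitely many values that satisfies a nontrivial linear
recurrence has a period, because some block repeats and a long enough block
determines the sequence in both directions. So the shifts of $\alpha$ by
elements of $\ZZ$ are linearly independent, and so are those of $\beta$. The
first fact gives $\sum_b\gamma_{ab}\beta(j+b)=0$ for all $a$ and $j$. The
second then gives $\gamma=0$, a contradiction.
\end{proof}

Together, the two lemmas say that a planar map with periodic views is
periodic. This is a qualitative form of the main theorem of \cite{GHV}. We
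will also need them separately.

\begin{lemma}\label{L:line}
Let $f$ be a map, $u\in\MM^d$ and $p\in\ZZ^d\setminus\{0\}$. Suppose that
$f^u=0$, and that the view of $f$ at each point of $u+\MM p$ has a period
parallel to $p$. Then $f$ vanishes at all points at finite distance from
$u+\MM p$.
\end{lemma}

\begin{proof}
Otherwise, for some $t\in\ZZ^d$, take $n\in\MM$ with $f(u+t+np)\neq0$ and
$|n|$ minimal. This $n$ is infinite. The view at $u+np$ has a period $kp$ with
$k\geq1$ finite, so we may replace $n$ by either of $n\pm k$. This contradicts
minimality.
\end{proof}

Let $x$ be a tiling of $\MM^3$. If $\Per(x^u)=\ZZ p$, we call the line
$u+\MM p$ a \emph{wire} of $x$, of direction $p$. The next lemma says that a
wire never ends.

\begin{lemma}\label{L:wire}
If $\Per(x^u)=\ZZ p$, then $\Delta_px$ vanishes at all points at finite
distance from $u+\MM p$. In particular $x$ has the same view at all points of
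the wire.
\end{lemma}

\begin{proof}
We claim that some local function $a$ of $x$ has a period parallel to $p$ on
all of $\MM^3$, while all periods of $a^u$ are parallel to $p$.

Suppose not, and let $\varphi$ be a local function of $x$. By
Lemma~\ref{L:ann} it is annihilated, and we may assume that exactly one of the
vectors used is parallel to $p$. Applying the other factors to $\varphi$ gives
a local function with a period parallel to $p$. By supposition its view at $u$
has a period in another direction. Thus $\varphi^u$ is annihilated using only
vectors not parallel to $p$.

Choose coordinates with $p=(0,0,N)$, $N>0$, and let $s(i,j)$ code the word
$(x^u(i,j,k))_{0\leq k<N}$. Every local function of $s$ has the form
$\varphi^u(\cdot,\cdot,0)$. On functions of period $p$ we have
$\Delta_{Nq}=\Delta_{(Nq_1,Nq_2,0)}$, so every local function of $s$ is
annihilated. By Lemma~\ref{L:plane}, $x^u$ has a period $(i,j,0)$. This is
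impossible, and the claim is proved.

The views of $a$ along $u+\MM p$ are translates of $a^u$. So all periods of
the views of $x$ along this line are parallel to $p$. Each of these views has
a period, and Lemma~\ref{L:line} applies to $\Delta_px$.
\end{proof}

\subsection{The directions of the wires are coplanar}

So far we have not used the fact that tilings can be cut and pasted. We do so
now. If wires run in three independent directions, then one of them is
enclosed in a prism lined with a fully periodic background, and the contents
of the prism can be pushed against another wire.

\begin{lemma}\label{L:coplanar}
The directions of the wires of a tiling of $\MM^3$ lie in a common plane.
\end{lemma}

\begin{proof}
Suppose that $x$ has three wires with independent directions, so that every
plane is transverse to some wire. After a translation and a change of basis,
one wire is vertical and passes through the origin. Write $\bar u\in\MM^2$ for
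the horizontal projection of $u$. A map vanishes \emph{over} a set if it
vanishes at all $u$ whose projection lies in this set.

By Lemma~\ref{L:ann} and merging, there are a period $p$ of $x^0$ and a
nonempty finite set $Q$ of nonvertical vectors such that
\[
 \prod_{q\in Q}\Delta_q\,D=0,\qquad\text{where } D=\Delta_px .
\]
By Lemma~\ref{L:wire}, $D$ vanishes over $\ZZ^2$.

Let $H_1,\dots,H_k$ be the distinct planes spanned by $p$ and a vector of $Q$.
Let $e_j\in\ZZ^2$ be a primitive horizontal vector of $H_j$. Let $\ell_j$ be a
linear form with coprime integer coefficients and kernel $H_j$; it depends
only on $\bar u$. Changing signs, we assume that each $q\in Q\cap H_j$
projects to a positive multiple of $e_j$. Let $n_je_j$ be the sum of these
projections, and put $\nabla_j=\prod_{q\in Q\cap H_j}\Delta_q$. In the
expansion of $\nabla_jf(u)$, exactly one term lies over $\bar u$ and exactly
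one lies over $\bar u+n_je_j$. This gives a propagation rule:
\begin{itemize}
\item[(P)] Suppose that $\nabla_jf$ vanishes over $y$. If $f$ vanishes over
 the first $n_j$ or the last $n_j$ of the points $y,y+e_j,\dots,y+n_je_j$,
 then it vanishes over all of them.
\end{itemize}

For $I\subseteq\{1,\dots,k\}$ put $D_I=\prod_{j\notin I}\nabla_j\,D$, and
write $D_j$ for $D_{\{j\}}$. All these maps vanish over $\ZZ^2$. Since
$\nabla_jD_j=0$, rule (P) shows that $D_j$ vanishes wherever $\ell_j$ is
finite.

For $\ell=\pm\ell_j$, let $\beta$ be the least positive value of $\ell$ on the
support of $D_j$, if there is one. It is infinite. We call $(\ell,\beta)$ a
\emph{face} of index $j$. There are at most $2k$ faces. For $C\in\NN$ put
\[
 K_C=\{y:\ell(y)\leq\beta-C\text{ for all faces }(\ell,\beta)\},\qquad
 \Omega_C=\{u\in\MM^3:\bar u\in K_C\}.
\]
Here $K_C$ is a convex polygon, possibly unbounded, in the plane over the
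ordered field of fractions of $\MM$. It contains the origin. Every $D_j$
vanishes on $\Omega_1$.

\medskip\noindent
\textbf{Step 1: $D$ vanishes on $\Omega_C$ for some $C\in\NN$.}
We prove this for every $D_I$ with $I\neq\emptyset$, by induction on $|I|$.
It holds for singletons. Let $j,j'$ be distinct elements of $I$. By induction,
$\nabla_jD_I=D_{I\setminus\{j\}}$ and $\nabla_{j'}D_I=D_{I\setminus\{j'\}}$
vanish on some $\Omega_C$. Consider the parallelogram
\[
 \Pi=\{ae_j+a'e_{j'}:|a|,|a'|\leq n_j+n_{j'}\}.
\]
Suppose that $y\in\MM^2$, that $y+2\Pi\subseteq K_C$, and that $D_I$ vanishes
over $y+\Pi$. By (P), it then vanishes over
$y+\varepsilon e_j+\varepsilon'e_{j'}+\Pi$ for all
$\varepsilon,\varepsilon'\in\{-1,0,1\}$.

Choose $C'\in\NN$ with $K_{C'}+3\Pi\subseteq K_C$, and let
$z=ae_j+a'e_{j'}\in K_{C'}$. Take $L\in\MM$ greater than $|a|$ and $|a'|$, and
put
\[
 y_n=\lfloor na/L\rfloor e_j+\lfloor na'/L\rfloor e_{j'}\qquad(0\leq n\leq L).
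\]
We have $y_n\in nz/L+\Pi$, so $y_n+2\Pi\subseteq K_C$ by convexity. By
induction on $n$, $D_I$ vanishes over $y_n+\Pi$. For $n=L$ this set contains
$z$. So $D_I$ vanishes on $\Omega_{C'}$.

From now on we fix $C$ such that $D$ vanishes on $\Omega=\Omega_C$, and we put
$K=K_C$. Thus $x$ has period $p$ on $\Omega$.

\medskip\noindent
\textbf{Step 2: each face carries a nonvertical wire.}
Let $(\ell,\beta)$ be a face of index $j$. A wire transverse to $H_j$ passes
at finite distance from some point $u_0$ of the plane $\{\ell=\beta\}$. By
Lemma~\ref{L:wire}, the view $D_j^{u_0}$ has a period transverse to $H_j$. It
also vanishes on the half-space $\{\ell<0\}$, so it is zero.

Suppose that all views of $D_j$ on the vertical line through $u_0$ had a
vertical period. By Lemma~\ref{L:line}, $D_j$ would vanish over
$\bar u_0+\ZZ^2$. By (P) it would vanish on the whole plane $\{\ell=\beta\}$,
contrary to the definition of $\beta$.

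So this plane contains a point $w_\ell$ at which the view of $D_j$ has no
vertical period. This view is nonzero and vanishes on $\{\ell<0\}$, so all its
periods lie in $H_j$. Its group of periods therefore has rank at most one, and
it contains $\Per(x^{w_\ell})\neq0$. We have shown:
\begin{equation}\label{E:rank}
 \Per(D_j^{w_\ell})\text{ has rank one, and }\Per(x^{w_\ell})=\ZZ v_\ell
 \text{ with }v_\ell\in H_j\text{ nonvertical.}
\end{equation}
Any point $u$ with $\ell(u)-\beta$ finite can be moved by an element of
$\MM p$ to a point at finite distance from the wire $w_\ell+\MM v_\ell$. So
Step 1 and Lemma~\ref{L:wire} give
\begin{equation}\label{E:side}
 x(u+v_\ell)=x(u)\quad\text{if }u,\,u+v_\ell\in\Omega\text{ and }
 \ell(u)-\beta\text{ is finite.}
\end{equation}

\medskip\noindent
\textbf{Step 3: $K$ contains no line.}
Otherwise there is an index $j$ shared by all faces, and $\Omega$ contains
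every point where $\ell_j$ is finite. A wire transverse to $H_j$ contains such
a point. The view of $x$ there has the period $p\in H_j$, which contradicts
Lemma~\ref{L:wire}.

It follows that the boundary of $K$ is a connected polygonal line, and that
each of its edges has at least one vertex.

\medskip\noindent
\textbf{Step 4: the boundary is lined with a periodic background.}
We show that there is a tiling $b$ of $\MM^3$ with three independent periods,
among them $p$, such that $x(u)=b(u)$ whenever $u\in\Omega$ and $\bar u$ is at
finite distance from the boundary of $K$.

Let $o$ be a vertex, and let $J$ be the set of forms $\ell$ of the faces with
$\ell(o)-\beta$ finite. It has at least two elements. No two of them are
opposite, since all the $\beta$ are positive and infinite. They are all
positive at $o$, so no nontrivial nonnegative combination of them is zero.
Hence the cone $\{t\in\QQ^2:\ell(t)\leq0\text{ for }\ell\in J\}$ contains no
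line and has nonempty interior. It is spanned by the projections of two
vectors $v=\pm v_\ell$ and $v'=\pm v_{\ell'}$, with $\ell,\ell'\in J$.

Take $u_0\in\MM^3$ projecting at finite distance from $o$, and put
$U=\Omega\cap(u_0+\ZZ^3)$. Adding $v$, $v'$ or $\pm p$ sends $U$ into itself
and preserves the value of $x$, by \eqref{E:side} and Step 1. Two points of
$U$ that are congruent modulo $\ZZ v+\ZZ v'+\ZZ p$ can be sent to a common
point by such additions. Also, every point of $u_0+\ZZ^3$ enters $U$ after
enough additions of $v+v'$, so $U$ contains balls of every finite radius.
Consequently $x$ agrees on $U$ with a unique map $b_o$ of periods $v,v',p$.
Because of these balls, $b_o$ is a tiling, and it has period $v_\ell$ for
every $\ell\in J$. By Step 1, $x=b_o$ at all points of $\Omega$ that project
at finite distance from $o$.

Consider now an edge of infinite length leaving $o$. It comes from some
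$\ell\in J$; choose the sign of $v_\ell$ so that it points along the edge.
Every other form of $J$ is negative on $v_\ell$, since otherwise the edge
would have finite length. Let $u\in\Omega$ project at finite distance from the
edge. Choose $n\in\MM$ such that $u'=u-nv_\ell$ projects at finite distance
from $o$. After decreasing $n$ by a finite amount, we have $u'\in\Omega$. By
convexity and \eqref{E:side},
\[
 x(u)=x(u')=b_o(u')=b_o(u).
\]
So $x=b_o$ at all points of $\Omega$ that project at finite distance from an
edge incident to $o$, whatever its length. For adjacent vertices $o$ and $o'$,
the maps $b_o$ and $b_{o'}$ thus agree on balls of every finite radius, and
are equal. Since the boundary is connected, all the $b_o$ are the same tiling
$b$.

\medskip\noindent
\textbf{Step 5: pushing the contents of the prism.}
Let $\psi$ be equal to $x-b$ on $\Omega$ and to $0$ elsewhere. It has period
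$p$. Its support $W$ is nonempty, because $\Per(x^0)$ has rank one. By Step 4,
$\beta-\ell$ is infinite on $W$ for every face.

Call \emph{window} a translate of the domain of a forbidden pattern. Choose a
finite $C'\geq C$ such that every window meeting $\Omega_{C'}$ lies in
$\Omega$. We have $W\subseteq\Omega_{C'}$. So $x-\psi$ is a tiling: it equals
$b$ on the windows that meet $W$, and $x$ on the others.

Choose a period $\lambda$ of $b$ with $\ell(\lambda)>0$ for some face. The set
of $n\geq0$ in $\MM$ with $W+n\lambda\subseteq\Omega_{C'}$ is definable,
nonempty and bounded. Let $n$ be its greatest element, and put
\[
 \psi'(u)=\psi(u-n\lambda),\qquad x'=x-\psi+\psi' .
\]
If a window meets $W+n\lambda$, then both it and its translate by $-n\lambda$
lie in $\Omega$. On this window,
$x'(u)=b(u)+\psi(u-n\lambda)=x(u-n\lambda)$. Outside $W+n\lambda$ we have
$x'=x-\psi$. Hence $x'$ is a tiling of $\MM^3$.

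By maximality of $n$, there are a point $u_1\in W+n\lambda$ and a face
$(\ell,\beta)$, of index $j$ say, with $\ell(u_1)-\beta$ finite. Moving $u_1$
by an element of $\MM p$, we may assume that it belongs to the set $A$ of
points at finite distance from $w_\ell+\MM v_\ell$.

Since $\Delta_px'=\Delta_px=D$, the map $D_j$ is also a local function of
$x'$. The view of $x'$ at $w_\ell$ is periodic, so by \eqref{E:rank} its group
of periods has rank one and is parallel to $v_\ell$. Apply Lemma~\ref{L:wire}
to both $x$ and $x'$: on $A$, they are invariant under a common nonzero
multiple $v$ of $v_\ell$. Now $\psi$ vanishes on $A$, so $\psi'=x'-x$ is
invariant under $v$ there. Therefore
$u_1+\MM v\subseteq W+n\lambda\subseteq\Omega$. As $v$ is not vertical, this
contradicts Step 3.
\end{proof}

\subsection{Coplanar wires force a period}

We now slice the tiling parallel to its wires, and apply a pumping argument to
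the sequence of slices.

\begin{lemma}\label{L:period}
A tiling of $\MM^3$ whose wires have coplanar directions has a period.
\end{lemma}

\begin{proof}
Suppose that $x$ is such a tiling and has no period. Choose a basis in which
all its wires are horizontal. Let $r\geq1$ be such that each forbidden pattern
fits in $r+1$ consecutive horizontal planes. The \emph{slice} $s_t$ is the
restriction of $x$ to the heights $t,\dots,t+r-1$, regarded as a map on
$\MM^2$. Validity is a condition on pairs of consecutive slices.

\medskip\noindent
\textbf{Step 1: types of slices.}
Every view of $x$ has a horizontal period, as its group of periods either has
rank at least two or comes from a wire. So the pair $(s_t,s_{t+1})$, regarded
as one planar map, has periodic views. By Lemmas~\ref{L:ann}
and~\ref{L:plane} it has a period. By saturation, these periods can be bounded
independently of $t$. Taking common multiples, we get a finite set
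$P\subset\ZZ^2$ of pairwise nonparallel vectors which contains a period of
every such pair.

Choose $N\geq1$ with $N\ZZ^2\subseteq\ZZ q+\ZZ q'$ for all distinct
$q,q'\in P$. Call a slice \emph{regular} if it is invariant under $N\ZZ^2$. A
slice with two periods in $P$ is regular.

A slice that is not biperiodic has exactly one period in $P$, which we call
its \emph{type}. At least two types occur. Otherwise, for some $q\in P$, every
slice would have a period $n!\,q$ with $n\in\NN$. By saturation one $n$ would
serve for all slices, and $x$ would have a period. So we can fix $a<b$ such
that $s_a$ and $s_b$ are not biperiodic and have different types.

\medskip\noindent
\textbf{Step 2: removing repetitions.}
Among the sequences $h_0,\dots,h_L$ coded in the model that satisfy
\[
 s_{h_0}=s_a,\qquad s_{h_{i+1}}=s_{h_i+1}\quad(0\leq i<L),\qquad s_{h_L}=s_b,
\]
choose one with $L\in\MM$ minimal. Its slices are pairwise distinct: if
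$s_{h_i}=s_{h_j}$ with $i<j$, we could delete $h_i,\dots,h_{j-1}$. Replace
$s_a,\dots,s_b$ by $s_{h_0},\dots,s_{h_L}$. No new pair of consecutive slices
is created, so we obtain a tiling in which every such pair still has a period
in $P$. We rename it $x$ and adjust $b$. The slices $s_a,\dots,s_b$ are now
distinct. In particular:
\begin{itemize}
\item[(F)] Only finitely many heights in $[a,b]$ carry a slice having two
 given independent periods.
\end{itemize}

\medskip\noindent
\textbf{Step 3: two directions at finite distance.}
By (F), the heights of regular slices in $[a,b]$ form a finite list
$t_1<\dots<t_m$. Put $t_0=a$ and $t_{m+1}=b$. If the pairs $(s_{t-1},s_t)$ and
$(s_t,s_{t+1})$ have different periods in $P$, then $s_t$ is regular. So the
slices of each interval $[t_i,t_{i+1}]$ have a common period $q_i\in P$. By the
choice of $a$ and $b$ we have $q_0\neq q_m$.

Call such an interval \emph{flat} if its slices have two independent common
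periods. The first and last intervals are not flat. Hence there are two
nonflat intervals, of indices $i<i'$, such that $q=q_i$ differs from
$q'=q_{i'}$ and all intervals between them are flat. Translate so that
$t_{i+1}=0$. The slice $s_0$ is regular. Flat intervals have finite length by
(F), so $t_{i'}$ is finite. Put
\[
 I=[t_i,0]\cap\ZZ,\qquad I'=[t_{i'},t_{i'+1}]\cap\ZZ .
\]
The slices with heights in $I$ do not have two independent common periods.
This holds by nonflatness if $t_i$ is finite, and by (F) otherwise. The same
is true of $I'$.

\medskip\noindent
\textbf{Step 4: a view with no horizontal period.}
Say that $u\in\MM^2$ is \emph{good for $I$} if the views $s_t^u$, $t\in I$,
have no common period parallel to $q'$. We claim that the good points contain
a coset of $\MM q+\ZZ^2$.

If all the slices $s_t$, $t\in I$, are biperiodic, then each has the same
periods as its views, and every point is good by Step 3. Otherwise let $s$ be
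one that is not biperiodic. Suppose that all its views have a period parallel
to $q'$, and let $nq'$ be a period of $s^0$. By Lemma~\ref{L:line},
$\Delta_{nq'}s$ vanishes on $\MM q'+\ZZ^2$. It is invariant under $\MM q$, and
\begin{equation}\label{E:span}
 \MM q+\MM q'+\ZZ^2=\MM^2 .
\end{equation}
So it vanishes everywhere and $s$ is biperiodic, which is false. Hence some
view $s^u$ has no period parallel to $q'$, and all points of $u+\MM q+\ZZ^2$
are good. This proves the claim.

Define the points good for $I'$ by exchanging $q$ and $q'$. They contain a
coset of $\MM q'+\ZZ^2$. By \eqref{E:span}, some $u$ is good for both $I$ and
$I'$. Let $y$ be the view of $x$ at $(u,0)$, a valid tiling of $\ZZ^3$. A
horizontal period of $y$ would be nonparallel to one of $q,q'$, say to $q$.
Together with $q$ it would generate a nonzero multiple of $q'$, which is
impossible as $u$ is good for $I$. So $y$ has no horizontal period.

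\medskip\noindent
\textbf{Step 5: breaking the last period.}
The tiling $y$ has a period $w$, which is not horizontal. Because of $w$, no
upper or lower half-space of $y$ has a horizontal period either.

Let $\lambda=(N,0,0)$. Define $y'(z)=y(z)$ at negative heights, and
$y'(z)=y(z+\lambda)$ at the other heights. Since $s_0$ is regular, $y'$ is
valid, so it has a period $w'$. It shares a lower half-space with $y$, so $w'$
is not horizontal. Taking multiples, we may assume that $w$ and $w'$ have the
same positive height. For $z$ low enough,
\[
 y(z+w)=y(z)=y'(z)=y'(z+w')=y(z+w').
\]
As $w-w'$ is horizontal, this forces $w=w'$. Then $y$ and $y'$ agree on a
half-space and have a common period transverse to it, so $y=y'$. Thus
$\lambda$ is a period of an upper half-space of $y$, a contradiction.
\end{proof}

By Lemmas~\ref{L:coplanar} and~\ref{L:period}, the tiling $c$ has a period,
which the axioms forbid. This proves Proposition~\ref{P:cons}, and with it
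Theorem~\ref{T:ad}.

\section{The sets of slopes belong to the expected classes}\label{S:upper}

We fold a tiling along its periods, as was done for a single direction in
\cite{JV,GHV}.

\begin{lemma}\label{L:upper}
For every $d$-dimensional system $\tau$ and $1\leq k<d$, the set $\Sl^k_\tau$
is in $\Cl_{d-k}$.
\end{lemma}

\begin{proof}
Put $n=d-k$. Given a subspace $V$ of dimension $k$, compute a basis of $\ZZ^d$
in which $V\cap\ZZ^d=\ZZ^k\times\{0\}$. For $N\geq1$, a tiling $x$ invariant
under $N\ZZ^k\times\{0\}$ is the same thing as a tiling $y$ of $\ZZ^n$ whose
tiles are blocks in $T^{[0,N)^k}$. The validity of $x$ amounts to that of $y$
for a system $\tau_{V,N}$, computable from $V$ and $N$.

If $w$ is a period of $y$, then $(0,w)$ is a period of $x$. If $(v,w)$ is a
period of $x$ with $w\neq0$, then $Nw$ is a period of $y$. So $x$ has period
space $V$ exactly when $y$ is aperiodic. Every tiling of period space $V$
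arises in this way for some $N$. Therefore
\[
 V\in\Sl^k_\tau\iff\exists N\ \ \tau_{V,N}\in\AD_n .
\]
The set $\AD_n$ is decidable for $n=1$ and $\Sigma^1_1$ for $n\geq4$. It is
$\Pi^0_1$ for $n=2$ by \cite{GHV}, and for $n=3$ by Theorem~\ref{T:ad}. In
each case the right-hand side is in $\Cl_n$.
\end{proof}

\section{The sets in these classes are sets of slopes}\label{S:lower}

A single prescribed period space is easy to obtain. The difficulty is to take
a union of infinitely many systems, and the next lemma does this.

A \emph{table} $\theta$ consists of an integer $m\geq1$ and binary relations
$R_1,\dots,R_d$ on $\{0,\dots,m-1\}$. We regard it as the tiling system that
requires $(y(z),y(z+e_i))\in R_i$ for all $z$ and $i$, where $e_1,\dots,e_d$
now denotes the standard basis. By taking large blocks as tiles, any system is
effectively converted into a table, without changing the periods of its
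tilings.

\begin{lemma}\label{L:union}
Let $d\geq3$ and let $E$ be a recursively enumerable set of $d$-dimensional
tables. There is a $d$-dimensional tiling system $\tau$ such that
$\Sl^k_\tau=\bigcup_{\theta\in E}\Sl^k_\theta$ for all $k\geq1$.
\end{lemma}

\begin{proof}
We force a grid to appear in periodic tilings by means of an aperiodic
background, an idea of Jeandel and Vanier \cite{JV,JV2}. Each cube of the grid
then acts as one tile of another system, like the macro-tiles of
\cite{DRS,MV}. The system $\tau$ has six components:
\begin{itemize}
\item $G$ draws the walls of the grid;
\item $A$ makes the tiling aperiodic unless there is a grid;
\item $B$ displays a table in each cube;
\item $S$ makes $A$ and $B$ the same in all cubes;
\item $M$ checks that the table belongs to $E$;
\item $Y$ carries a tiling for this table.
\end{itemize}
Several layers are required to depend only on the values of some linear forms.
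This is a local rule, namely invariance under generators of their common
kernel.

\begin{description}
\item[Component $G$]
For each of the forms $u_i$ and $u_i-u_j$ ($i<j$), there is a bit depending
only on the value of that form. These bits describe sets $L_i$ and $L_{ij}$ of
integers, the \emph{walls} of the forms. The rule is that, at each cell, any
two of the conditions
\[
 u_i\in L_i,\qquad u_j\in L_j,\qquad u_i-u_j\in L_{ij}
\]
imply the third.

We say that a tiling has a \emph{grid of mesh} $N\geq1$ if every $L_i$ is a
coset of $N\ZZ$. The rule then says that $L_{ij}=L_i-L_j$. The space is cut
into cubes of side $N$, indexed by $\ZZ^d$. We write $[u]_i\in[0,N)$ for the
coordinates of $u$ in its cube. Thus $[u]_i=0$ means $u_i\in L_i$, and
$[u]_1=[u]_2$ means $u_1-u_2\in L_{12}$.

\item[Component $A$]
For each $i<j$ and each pair $f,g$ of distinct forms among $u_i$, $u_j$,
$u_i-u_j$, there is a layer of Berger's aperiodic Wang tiles depending only on
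$(f(u),g(u))$. Equivalently, it depends only on $(u_i,u_j)$. In the
coordinates $(f,g)$, the tiles at $(a-1,b)$ and $(a,b)$ must match unless $a$
is a wall of $f$. Those at $(a,b-1)$ and $(a,b)$ must match unless $b$ is a
wall of $g$.

\item[Component $B$]
This layer depends only on $(u_1,u_2)$. Its symbols are a blank and the words
of $d$ bits. For $i=1,2$, if $u$ is not blank and $u_i\notin L_i$, then
$u-e_i$ is not blank.

\item[Component $S$]
Let $\alpha$ be a layer of $A$ or $B$, depending on $(u_i,u_j)$. Since
$d\geq3$ we can choose $l\notin\{i,j\}$. We add two layers, invariant under
$e_i+e_l$ and $e_j+e_l$ respectively, which must equal $\alpha$ wherever
$u_l\in L_l$.

On a grid of mesh $N$, the first one gives
$\alpha(u)=\alpha(u+Ne_i+Ne_l)=\alpha(u+Ne_i)$ for $u_l\in L_l$, and the
second does the same for $e_j$. So $\alpha$ is invariant under $N\ZZ^d$.
Conversely, if $\alpha$ has this invariance, the two layers can be filled in
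exactly one way, and they have it too.

\item[Component $M$]
We use a deterministic Turing machine whose tape is the quarter plane $\NN^2$.
Starting at the corner, it finds the first blank $(m,0)$ of the bottom row. It
checks that $m\geq1$, that $(0,m)$ is blank, and that $[0,m)^2$ contains no
blank. It reads this square as a table, where $(a,b)\in R_i$ if the $i$th bit
at $(a,b)$ is $1$. It then enumerates $E$. If the table appears, it accepts
and stays idle.

The layer depends only on $(u_1,u_2,u_3)$ and holds the usual space-time
diagram, with time along $e_3$. Where $u_3\in L_3$, the tape is a copy of $B$,
with a head in the initial state exactly where $u_1\in L_1$ and $u_2\in L_2$.
Where $u_3\notin L_3$, the contents follow from those at $u_3-1$ by one step
of the machine, and no head may cross a wall. Where $u_3+1\in L_3$, any head
must be in the accepting state.

On a grid, every cube therefore contains the same accepting run. By the rule
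of $B$, the nonblank cells are exactly those with $[u]_1,[u]_2<m$, and they
display a table $\theta\in E$.

\item[Component $Y$]
A \emph{register} consists of two layers of bits $\rho_1,\rho_2$ with the
following rules, for $h=1,2$:
\begin{itemize}
\item $\rho_h(u)=1$ if $u_h\in L_h$, and $\rho_h(u)\leq\rho_h(u-e_h)$
 otherwise;
\item $\rho_h(u)=\rho_h(u-e_i)$ if $i\neq h$ and $u_i\notin L_i$;
\item $\rho_1(u)=\rho_2(u)$ if $u_1-u_2\in L_{12}$.
\end{itemize}
On a grid of mesh $N$, these rules say exactly that each cube stores a number
$a\in[0,N)$, with $\rho_h(u)=1$ if and only if $[u]_h\leq a$. Whether
$[u]_h=a$ can be read from the cells $u$ and $u+e_h$.

We use $d+1$ registers $\rho^0,\dots,\rho^d$, and call $y_0(z),\dots,y_d(z)$
their values in the cube of index $z$. For each $i\geq1$ we add two rules.
First, we choose $h\in\{1,2\}\setminus\{i\}$ and require
$\rho^i_h(u-e_i)=\rho^0_h(u)$ wherever $u_i\in L_i$. This says that
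$y_i(z)=y_0(z+e_i)$. Second, at a cell with $[u]_1=y_0(z)$ and
$[u]_2=y_i(z)$, the symbol of $B$ must be a word whose $i$th bit is $1$.
Together these rules say that $y_0$ is a valid tiling for $\theta$, and $y_0$
determines the whole component.
\end{description}

In a valid tiling $x$ with a grid of mesh $N$, all components except $Y$ are
invariant under $N\ZZ^d$. Hence $Nw$ is a period of $x$ if and only if $w$ is
a period of $y_0$. So $x$ and $y_0$ have the same period space. Two things
remain to be checked.

\begin{description}
\item[(1) Every periodic valid tiling has a grid]
Let $p$ be a period, choose $i$ with $p_i\neq0$, and let $j\neq i$. We write
$L_{ij}$ for the diagonal walls of this pair of indices, whatever their order.
Each of the three corresponding layers of $A$ has the period
$(f(p),g(p))\neq0$. If both $f$ and $g$ had at most one wall, the layer would
contain a correctly tiled quarter plane. A limit of translates would then be a
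periodic tiling by Berger's tiles, which is impossible.

So at least two of $L_i,L_j,L_{ij}$ have two or more elements. By the rule of
$G$, all three are nonempty, and
\[
 L_i+(L_j-L_j)\subseteq L_i,\qquad L_j+(L_i-L_i)\subseteq L_j .
\]
Hence $L_i$ and $L_j$ are cosets of the same nonzero subgroup $N\ZZ$. This
holds for every $j\neq i$, so there is a grid. It follows that
$\Sl^k_\tau\subseteq\bigcup_{\theta\in E}\Sl^k_\theta$.

\item[(2) Every tiling for a table of $E$ is simulated]
Let $y$ be valid for $\theta\in E$. Take $N$ larger than $m$, and large enough
for the accepting run on $\theta$ to fit in a cube of side $N$. Let every set
of walls be $N\ZZ$. Fill each layer of $A$ by repeating a correctly tiled
$N\times N$ square, and write $\theta$ in $B$. Fill $S$ and $M$ as their rules
dictate, and put $y_0=y$. The tiling is valid, which gives the opposite
inclusion.\qedhere
\end{description}
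\end{proof}

\begin{lemma}\label{L:lower}
Let $d\geq3$ and $1\leq k<d$. Every $\Cl_{d-k}$ set $\mathcal V$ of
$k$-dimensional subspaces of $\QQ^d$ is equal to $\Sl^k_\tau$ for some tiling
system $\tau$.
\end{lemma}

\begin{proof}
Put $n=d-k$. There is a computable family of $n$-dimensional systems
$\sigma_{V,i}$ such that
\[
 V\in\mathcal V\iff\exists i\in\NN\ \ \sigma_{V,i}\in\AD_n .
\]
For $n=1$, take two tiles and no rule if $V$ is enumerated within $i$ steps,
and a system with no valid tiling otherwise. For $n=2,3$, use the
$\Pi^0_1$-hardness of $\AD_n$. For $n\geq4$, use its $\Sigma^1_1$-hardness
\cite{CH} and ignore $i$.

Compute a surjective homomorphism $\pi_V:\ZZ^d\to\ZZ^n$ with kernel
$V\cap\ZZ^d$. The tilings $y\circ\pi_V$, with $y$ valid for $\sigma_{V,i}$,
are the valid tilings of a $d$-dimensional system. Its rules are invariance
under generators of the kernel, and the rules of $\sigma_{V,i}$ on a
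complementary subgroup. Convert it into a table $\theta_{V,i}$.

We have $\Per(y\circ\pi_V)=\pi_V^{-1}(\Per(y))$. So the period space of
$y\circ\pi_V$ is $V$ if $y$ is aperiodic, and has dimension greater than $k$
otherwise. Thus $\Sl^k_{\theta_{V,i}}$ is $\{V\}$ if $\sigma_{V,i}\in\AD_n$,
and is empty otherwise. Apply Lemma~\ref{L:union} to the set of all the
$\theta_{V,i}$.
\end{proof}

Lemmas~\ref{L:upper} and~\ref{L:lower}, together with \cite{JV} for $d=2$,
prove Theorem~\ref{T:main}, and hence Theorem~\ref{T:slopes}.

\section{Concluding remarks}

The sets of slopes are now characterized in every dimension: they are the
$\Sigma^0_1$ sets for $d=2$, the $\Sigma^0_2$ sets for $d=3$ and $d=4$, and
the $\Sigma^1_1$ sets from $d=5$ on.

Theorem~\ref{T:ad} extends neither to four-dimensional tiling systems nor to
three-dimensional sofic shifts, that is, to images of tiling systems under a
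recoloring of the tiles. In both cases the aperiodic domino problem is
$\Sigma^1_1$-complete \cite{CH}, while the existence of a finite set of
periods is an arithmetical property.

Our proof of Theorem~\ref{T:ad} gives no explicit bounds. A planar system with
an aperiodic tiling has one in which each vector fails to be a period within a
computable distance of the origin \cite{GHV}. Callard and Hellouin de Menibus
suggest a similar statement in dimension $3$, with a distance that may depend
on the size of the system. We do not know whether such a distance can be
computed from the vector and the system.

\end{document}
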